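\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Minf}{\mathbf{M}^{\infty}_{1/\nu}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Partitions with Arbitrary Windows and Weights]{Time-Frequency
Partitions of Modulation Spaces with Arbitrary Windows and Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

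\begin{abstract}
D\"orfler and Gr\"ochenig characterized modulation spaces by the lattice
translates of a localization operator, for windows in $\bM^1_\nu$ and weights
$\nu$ with the GRS condition. We prove that for bounded symbols of compact
support the exact window class is $\bM^2_\nu$ and that the GRS condition is
superfluous. In the unweighted case every non-zero window in $\bL^2$ works, for
all $1\le p\le\infty$. We also find the exact window classes for $p<1$ and for
irregular partitions. For general symbols the GRS condition is replaced by an
exponential moment condition with a sharp exponent.
\end{abstract}
\maketitle

\section{Introduction}

Localization operators cut a function into pieces that are concentrated in
prescribed regions of phase space. If the regions cover phase space, the sizes
of the pieces should determine the size of the function. We ask how much has to
be assumed for this to be true.

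For $z=(x,\omega)\in\rdd$ let $\pi(z)f(t)=e^{2\pi i\omega\cdot(t-x/2)}f(t-x)$,
and let $\cV_\vf f(z)=\langle f,\pi(z)\vf\rangle$ be the short-time Fourier
transform with window $\vf\in\bL^2(\bR^d)$. The \emph{localization operator}
with symbol $\sigma\in\bL^1(\rdd)$ is
\[
H_\sigma f=\int_{\rdd}\sigma(z)\,\cV_\vf f(z)\,\pi(z)\vf\,dz .
\]
Fix a lattice $\Lambda\subseteq\rdd$ and an even submultiplicative weight $\nu$,
and write $T_\lambda\sigma=\sigma(\cdot-\lambda)$. Extending \cite{DFG},
D\"orfler and Gr\"ochenig \cite{DG} proved that
\begin{equation}\label{eq:DG}
\|f\|_{\bM^p_m}\asymp
\Big(\sum_{\lambda\in\Lambda}\|H_{T_\lambda\sigma}f\|_2^p\,m(\lambda)^p\Big)^{1/p},
\qquad f\in\Minf ,
\end{equation}
for $1\le p\le\infty$ and all $\nu$-moderate weights $m$. Here and below such a
relation includes the claim that one side is finite exactly when the other is.
Their hypotheses are
\begin{equation}\label{eq:DGhyp}
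0\le\sigma\in\bL^1_\nu,\qquad \sum_{\lambda}T_\lambda\sigma\asymp1,\qquad
0\ne\vf\in\bM^1_\nu ,
\end{equation}
together with the GRS condition $\lim_n\nu(nz)^{1/n}=1$ for all $z$. The
conditions on $\vf$ and $\nu$ are those required by Wiener's lemma for twisted
convolution \cite{GL}. They exclude all discontinuous windows and all
exponential weights.

The following statement illustrates our results.

\begin{Th}\label{Th:intro}
Let $\nu$ be any even submultiplicative weight and $0\neq\vf\in\bM^2_\nu$. Let
$\sigma\ge0$ be bounded with compact support and $\sum_\lambda
T_\lambda\sigma>0$ a.e. Then \eqref{eq:DG} holds for all $1\le p\le\infty$ and
all $\nu$-moderate weights $m$.

Conversely, let $\vf\in\bL^2$. If for all such $\sigma$ the right-hand side of
\eqref{eq:DG} is finite when $p=1$, $m=\nu$ and $f$ is the Gaussian, then
$\vf\in\bM^2_\nu$.
\end{Th}

For $\nu\equiv1$ we have $\bM^2_\nu=\bL^2$, so no hypothesis on the window
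remains. This is in contrast to the short-time Fourier transform itself, which
describes $\bM^1$ only if $\vf\in\bM^1$. It is part of the theorem that
$H_\sigma$ maps $\bL^2$ into $\bM^1_\nu$ and hence acts on $\Minf$ by duality.

The closest earlier extension of \cite{DG} is due to Romero \cite{Ro}, who
treats irregular partitions, other local norms and general coorbit spaces. He
admits all submultiplicative weights when the symbols add up to $1$ exactly, and
uses spectral invariance otherwise. D\"orfler and Romero \cite{DR} constructed
frames of eigenfunctions for irregular covers. Skrettingland \cite{Sk1}
extended \eqref{eq:DG}, for GRS weights, to Gabor g-frames. These results
concern $p\ge1$ and windows in $\bM^1_\nu$. The continuous analogue of
\eqref{eq:DG}, with $\rdd$ in place of $\Lambda$, is studied for general
operators in \cite{Sk2,GZ,DLMS}. An operator version of \eqref{eq:DG} is stated
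in the introduction of \cite{DLMS} with $\vf\in\bL^2$ and the symbols of
\eqref{eq:DGhyp}. For that full class of symbols, however, $\vf\in\bM^1$ is
necessary, see Theorem~\ref{Th:win}(c).

Our main result, Theorem~\ref{Th:Main}, contains both Theorem~\ref{Th:intro} and
the theorem of \cite{DG}. With its complements it gives the following picture.
\begin{itemize}
\item For translates of a bounded symbol with compact support and $0<u\le1$, the
exact window class for the range $p,q\ge u$ is $\bM^s_\nu$ with $1/s=1/u-1/2$.
\item For irregular partitions and $0<u\le2$, the exact window class for the
range $p,q\ge u$ is $\bM^u_\nu$.
\item The hypotheses \eqref{eq:DGhyp} imply \eqref{eq:DG} for all lattices
\emph{if and only if} $\nu$ is a GRS weight. For other weights it suffices that
$\sigma$ has exponential moments of twice the growth rate of $\nu$, and the
factor two cannot be lowered.
\item For an arbitrary operator in place of $H_\sigma$ we give a necessary and
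sufficient condition for \eqref{eq:DG}, valid for every weight.
\end{itemize}

Several ideas in the proofs are borrowed. Criteria for stability in terms of
injectivity appear in \cite{Gr07,DG,Sk1}. The weak limits of translates go back
to Beurling, and the commutator estimate to Sj\"ostrand \cite{Sj}; see
\cite{GOR}, and \cite{GPT} for $p<1$. The necessity of the window class uses a
factorization argument of Maurey \cite{Ma}.

Section~\ref{Se:prep} states the general criterion and proves the upper
estimates for localization operators. Section~\ref{Se:main} contains the main
theorem, its proof, an application to Gabor frames and the optimality results.
The criterion is proved in the appendix.

\section{Modulation Spaces and Localized Families of Operators}\label{Se:prep}

\subsection{Weights and Modulation Spaces}
Throughout, $\nu$ is a positive, measurable, locally bounded, even function on
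$\rdd$ with $\nu(z+w)\le\nu(z)\nu(w)$. Thus $1\le\nu(z)\le Ce^{C|z|}$. A weight
$m$ is $\nu$-moderate if $m(z+w)\le C\nu(w)m(z)$. The limit
$\rho(z)=\lim_n n^{-1}\log\nu(nz)$ is a seminorm with $\rho\le\log\nu$. We put
$e_\xi(z)=e^{\xi\cdot z}$ and
\[
K_\nu=\{\xi\in\rdd: e_\xi\le\nu\}
=\{\xi:\ \xi\cdot z\le\rho(z)\text{ for all }z\}.
\]
This set is symmetric and contains $0$, and $e_\xi$ is $\nu$-moderate for
$\xi\in K_\nu$. By the Hahn--Banach theorem
$\rho(z)=\max_{\xi\in K_\nu}\xi\cdot z$. In particular, \emph{the GRS condition
means that $K_\nu=\{0\}$}.

With $[(x,\omega),(x',\omega')]=\omega\cdot x'-x\cdot\omega'$ we have
$\pi(z)\pi(w)=e^{\pi i[z,w]}\pi(z+w)$ and $\pi(z)^*=\pi(-z)$. The letter $g$
always denotes the Gaussian $2^{d/4}e^{-\pi|t|^2}$, for which
$\cV_gg(z)=e^{-\pi|z|^2/2}$. Let $\cH_0$ be the linear span of the functions
$\pi(z)g$.

The space $\bM^1_\nu=\{f\in\bL^2:\cV_gf\in\bL^1_\nu\}$ is separable, and its
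antidual is $\Minf$. For $0<p,q\le\infty$ the space $\bM^{p,q}_m$ consists of
the $f\in\Minf$ with $\|f\|_{\bM^{p,q}_m}=\|m\,\cV_gf\|_{\bL^{p,q}}<\infty$. We
write $\bM^p_m=\bM^{p,p}_m$ and
\[
\|f\|_\xi=\|e_\xi\cV_gf\|_2,\qquad \xi\in K_\nu .
\]
We use the following standard facts \cite[Ch.~11]{Gr01}. For $p=1,2$ the space
$\cH_0$ is dense in $\bM^p_m$, and $\pi(z)$ acts strongly continuously on
$\bM^p_m$ with norm at most $C\nu(z)$. The operator
$\cV_g^*F=\int F(z)\pi(z)g\,dz$ maps $\bL^\infty_{1/\nu}$ into $\Minf$, and
$\cV_g^*\cV_gf=f$.

If $(x,\omega)$ is identified with $z=x-i\omega\in\bC^d$, then
$\cV_gf(z)=e^{-\pi|z|^2/2}Bf(z)$, where the Bargmann transform $Bf$ is entire.
The subharmonicity of $|B\pi(z)^*f|^t$ gives
\begin{equation}\label{eq:sub}
|\cV_gf(z)|^t\le C_t\int_{|w|\le1}|\cV_gf(z+w)|^t\,dw,\qquad t>0 .
\end{equation}

\textbf{Local maxima and sequence spaces.} Let $Q$ be a half-open fundamental
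parallelepiped of $\Lambda$, and put
$\|a\|_{\ell^{p,q}_m}=\|m\sum_\lambda|a(\lambda)|\chi_{\lambda+Q}\|_{\bL^{p,q}}$.
The indices $\lambda,\mu,k$ always run through $\Lambda$. For non-negative
sequences and $u>0$ set
\[
(\kappa\star_u b)(\lambda)=\Big(\sum_k\kappa(k)^u\,b(\lambda+k)^u\Big)^{1/u}.
\]
Minkowski's inequality in $\bL^{p/u,q/u}$ yields
\begin{equation}\label{eq:young}
\|\kappa\star_ub\|_{\ell^{p,q}_m}\le
C\|\kappa\|_{\ell^u_\nu}\|b\|_{\ell^{p,q}_m},\qquad p,q\ge u .
\end{equation}
The composition of two maps $\kappa\star_u$ with kernels in $\ell^u_\nu$ is
again of this form.

For a function $F$ on $\rdd$ let $F^\sharp(\lambda)=\|F\|_{\bL^\infty(\lambda+Q)}$,
and for $f\in\Minf$ let $f^\sharp=(\cV_gf)^\sharp$. By \eqref{eq:sub} with
$t=\min(1,p,q)$ and Minkowski's inequality,
\begin{equation}\label{eq:sharp}
\|f\|_{\bM^{p,q}_m}\asymp\|f^\sharp\|_{\ell^{p,q}_m};
\end{equation}
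compare \cite{GS}. Finally, $|\cV_g\cV_g^*F|\le|F|*\cV_gg$ and $\pi/2>1$ imply
\begin{equation}\label{eq:gauss}
(\cV_g^*F)^\sharp(\lambda)\le C\sup_k e^{-|k|^2}F^\sharp(\lambda+k).
\end{equation}

\subsection{Characterization of Modulation Spaces with Localized Seminorms}
A family $N=(N_\lambda)_{\lambda\in\Lambda}$ of seminorms on $\Minf$ is called
\emph{$u$-localized} if there is a $\kappa\in\ell^u_\nu$ such that
\begin{equation}\label{eq:loc}
N_\lambda(\cV_g^*F)\le(\kappa\star_uF^\sharp)(\lambda)
\qquad\text{for all }F\in\bL^\infty_{1/\nu},\ \lambda\in\Lambda .
\end{equation}
In particular, the sequence $N(f)=(N_\lambda(f))_\lambda$ satisfies
$N(f)\le\kappa\star_uf^\sharp$. By \eqref{eq:gauss} the seminorms $f\mapsto
f^\sharp(\lambda)$ are $u$-localized for every $u$.

The translates of $N$ are the families
$N^\mu_\lambda(f)=N_{\lambda+\mu}(\pi(\mu)f)$. Their closure under pointwise
convergence on $\Lambda\times\Minf$ is the \emph{hull} $\cN$ of $N$. It is
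translation invariant, its members are families of seminorms satisfying
\eqref{eq:loc} with the same $\kappa$, and it is compact by Tychonoff's theorem.
A \emph{null vector} of $N$ is an $f\ne0$ with $N(f)=0$.

The next theorem takes the place of Wiener's lemma. It is proved in the
appendix.

\begin{Th}\label{Th:crit}
Let $0<u\le2$ and let $N$ be $u$-localized. The following are equivalent.
\begin{itemize}
\item[(i)] $\|f\|_{\bM^{p,q}_m}\asymp\|N(f)\|_{\ell^{p,q}_m}$ on $\Minf$, for
all $u\le p,q\le\infty$ and all $\nu$-moderate $m$.
\item[(ii)] For every $\xi\in K_\nu$ there is a $C_\xi$ with
$\|f\|_\xi\le C_\xi\|N(f)\|_{\ell^2_{e_\xi}}$ for all $f\in\cH_0$.
\item[(iii)] No member of $\cN$ has a null vector in
$\bigcup_{\xi\in K_\nu}\bM^\infty_{e_\xi}$.
\item[(iv)] There is a $\kappa'\in\ell^u_\nu$ with
$f^\sharp\le\kappa'\star_uN(f)$ for all $f\in\Minf$.
\end{itemize}
\end{Th}

For a bounded operator $A$ on $\bL^2$ we write $\Theta_A(z)=\|A\pi(z)g\|_2$.
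Integrability conditions of this kind govern the continuous problem
\cite{GZ,DLMS}.

\begin{Lem}\label{Le:env}
Let $0<u\le1$.

(i) If $A_\lambda$ are bounded operators with $\Theta_{A_\lambda}\le
T_\lambda\Theta$ and $\Theta^\sharp\in\ell^u_\nu$, then
$\langle A_\lambda f,h\rangle=\langle f,A_\lambda^*h\rangle$ extends $A_\lambda$
to a map from $\Minf$ to $\bL^2$. The seminorms $\|A_\lambda f\|_2$ satisfy
\eqref{eq:loc} with $\kappa=|Q|\Theta^\sharp$.

(ii) $\|\Theta_A^\sharp\|_{\ell^u_\nu}\le C\|\Theta_A\|_{\bL^u_\nu}$, with $C$
independent of $A$.
\end{Lem}

\begin{proof}
Since $|\cV_g(A_\lambda^*h)|\le\|h\|_2\Theta_{A_\lambda}$, the operator
$A_\lambda^*$ is bounded from $\bL^2$ to $\bM^1_\nu$, and
\begin{equation}\label{eq:env}
\|A_\lambda\cV_g^*F\|_2\le\int|F|\,\Theta_{A_\lambda}
\le|Q|\sum_k\Theta^\sharp(k)F^\sharp(\lambda+k).
\end{equation}
As $u\le1$, this proves (i). The function
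$\Theta_A=\sup_{\|h\|_2=1}|\cV_g(A^*h)|$ inherits \eqref{eq:sub}, which gives
(ii).
\end{proof}

\begin{Cor}\label{Cor:op}
Let $0<u\le1$, let $A$ be bounded on $\bL^2$, and put
$N_\lambda(f)=\|A\pi(\lambda)^*f\|_2$. Then
$\|N(f)\|_{\ell^u_\nu}\le C\|f\|_{\bM^u_\nu}$ holds on $\bM^u_\nu$ if and only
if $\Theta_A\in\bL^u_\nu$. In this case Theorem~\ref{Th:crit}(i) holds if and
only if $N$ has no null vector $f$ with $|\cV_gf|\le e_\xi$ for some
$\xi\in K_\nu$.
\end{Cor}

\begin{proof}
For the necessity of $\Theta_A\in\bL^u_\nu$, insert $f=\pi(w)g$ and integrate
the $u$-th power of the inequality over $w\in Q$. The rest follows from
Lemma~\ref{Le:env} and Theorem~\ref{Th:crit}, because $\cN=\{N\}$.
\end{proof}

\subsection{Estimates for Localization Operators}
We begin with a known consequence of Moyal's formula.

\begin{Lem}\label{Le:moyal}
For $f,\vf\in\bL^2$ and $z\in\rdd$,
\begin{equation}\label{eq:spec}
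\int|\cV_\vf f(w)|^2e^{-\pi|z-w|^2}dw=\int|\cV_gf(z+v)|^2\,|\cV_g\vf(v)|^2\,dv .
\end{equation}
Consequently there are constants $C,c_\xi>0$ such that
\begin{align}
\|\cV_\vf f\|_{\bL^2(\lambda+Q)}&\le C(\vf^\sharp\star_2f^\sharp)(\lambda),
\label{eq:L2loc}\\
\|e_\xi\cV_\vf f\|_2&=c_\xi\|f\|_\xi\|\vf\|_{-\xi}.\label{eq:wmoyal}
\end{align}
\end{Lem}

\begin{proof}
Put $\alpha_f(y)=\langle\pi(y)f,f\rangle$. Since
$\cV_{\pi(y)\vf}(\pi(y)f)(z)=e^{-2\pi i[z,y]}\cV_\vf f(z)$, Moyal's formula
gives
$\int|\cV_\vf f(z)|^2e^{-2\pi i[z,y]}dz=\alpha_f(y)\overline{\alpha_\vf(y)}$.
Both sides of \eqref{eq:spec} are therefore continuous integrable functions with
symplectic Fourier transform $\alpha_f\overline{\alpha_\vf}|\alpha_g|^2$. Taking
$z=\lambda$ gives \eqref{eq:L2loc}, and integrating against $e_\xi^2$ gives
\eqref{eq:wmoyal}.
\end{proof}

The following estimate is the reason why rough windows are admissible. The
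window occurs twice in $H_\sigma$, and each occurrence contributes a square
integrable factor to $\Theta_{H_\sigma}$.

\begin{Lem}\label{Le:planch}
Let $0<s\le2$ and $1/u=1/s+1/2$. If $\vf\in\bM^s_\nu$ and the sequence
$a(k)=\|\sigma\|_{\bL^2(k+Q)}$ is in $\ell^u_\nu$, then
$\Theta_{H_\sigma}\in\bL^u_\nu$.
\end{Lem}

\begin{proof}
Note that $u\le1$ and $\sigma\in\bL^1$. By the commutation relations,
\[
\cV_\vf(\pi(z)g)(y)=e^{2\pi i[z,y]}\langle\pi(z)\pi(-y)g,\vf\rangle .
\]
Insert $\pi(-y)g=\int G_v(y)\pi(v)g\,dv$, where
$G_v(y)=\langle\pi(-y)g,\pi(v)g\rangle$ has modulus $e^{-\pi|y+v|^2/2}$. By
Fubini's theorem,
\begin{gather*}
H_\sigma\pi(z)g=\int\langle\pi(z)\pi(v)g,\vf\rangle\,J_v(z)\,dv,\\
J_v(z)=\int\sigma(y)G_v(y)\,e^{2\pi i[z,y]}\,\pi(y)\vf\,dy .
\end{gather*}
Plancherel's theorem for $\bL^2(\bR^d)$-valued functions gives
$\int\|J_v(z)\|_2^2\,dz=\|\vf\|_2^2\|\sigma G_v\|_2^2$. Hence
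$I_k(z)=\int_{k+Q}\|J_v(z)\|_2\,dv$ satisfies
\[
\|I_k\|_2\le C\|\vf\|_2\sum_\mu e^{-|k+\mu|^2}a(\mu),
\]
and so $(\|I_k\|_2)_k\in\ell^u_\nu$. The function
$\Phi(z)=\sup_{v\in Q}|\cV_g\vf(z+v)|$ is in $\bL^s_\nu$ by \eqref{eq:sharp},
and $\Theta_{H_\sigma}(z)\le\sum_k\Phi(z+k)I_k(z)$. By H\"older's inequality,
\[
\|\Theta_{H_\sigma}\|_{\bL^u_\nu}^u\le
\|\Phi\|_{\bL^s_\nu}^u\sum_k\nu(k)^u\|I_k\|_2^u<\infty.\qedhere
\]
\end{proof}

Now let $(\sigma_\lambda)_{\lambda\in\Lambda}$ be any family of non-negative
symbols. We write $H_\lambda=H_{\sigma_\lambda}$ and measure the decay of
$\sigma_\lambda$ away from $\lambda$ by
\[
a_t(k)=\sup_\lambda\|\sigma_\lambda\|_{\bL^t(\lambda+k+Q)},\qquad t=1,2 .
\]
For $0<s\le2$ we consider three cases, each of which defines an exponent $u$:
\begin{itemize}
\item[(A)] $s\le1$, $u=s$, and $a_1\in\ell^s_\nu$;
\item[(B)] $s>1$, $u=s$, and $a_2\in\ell^1_\nu$;
\item[(C)] $\sigma_\lambda=T_\lambda\sigma$, $1/u=1/s+1/2$, and
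$a_2\in\ell^u_\nu$.
\end{itemize}

\begin{Lem}\label{Le:upper}
Let $\vf\in\bM^s_\nu$. In each of the cases (A), (B), (C) the operators
$H_\lambda$ extend to $\Minf$ by duality, and the seminorms $\|H_\lambda f\|_2$
are $u$-localized.
\end{Lem}

\begin{proof}
In case (A),
\[
\Theta_{H_\lambda}(z)\le\|\vf\|_2\sum_ka_1(k)
\sup_{y\in k+Q}|\cV_g\vf(z-\lambda-y)|=:\Theta(z-\lambda).
\]
Since $\ell^s_\nu$ is closed under convolution, $\Theta^\sharp\in\ell^s_\nu$,
and Lemma~\ref{Le:env} applies. In case (C) we have
$H_\lambda=\pi(\lambda)H_\sigma\pi(\lambda)^*$, and we combine
Lemmas~\ref{Le:env} and~\ref{Le:planch}.

In case (B), Lemma~\ref{Le:planch} with $s=2$ shows that
$\Theta_{H_\lambda}\in\bL^1_\nu$ for each single $\lambda$, so $H_\lambda$
extends. For $f\in\bL^2$, \eqref{eq:L2loc} and $s\le2$ give
\[
\|H_\lambda f\|_2\le\|\vf\|_2\int\sigma_\lambda|\cV_\vf f|
\le C\sum_ka_2(k)\,(\vf^\sharp\star_sf^\sharp)(\lambda+k).
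\]
By H\"older's inequality the last sum is at most
$C\,\kappa\star_s(\vf^\sharp\star_sf^\sharp)(\lambda)$, where
$\kappa^s=a_2\nu^{1-s}$ and thus $\kappa\in\ell^s_\nu$. Together with
\eqref{eq:gauss} this proves \eqref{eq:loc} for $F$ of compact support. For
general $F$ we truncate and pass to the limit by the first inequality in
\eqref{eq:env}.
\end{proof}

\section{Recovering the Global Norm from the Local Pieces}\label{Se:main}

We can now state the main result. The weight $\nu$ is arbitrary.

\begin{Th}\label{Th:Main}
Let $0<s\le2$ and $0\ne\vf\in\bM^s_\nu$. Let $\sigma_\lambda\ge0$ and $u$ be as
in one of the cases (A), (B), (C). Assume that
\begin{equation}\label{eq:P}
\sum_\lambda\sigma_\lambda\ge\beta>0\quad\text{a.e.}
\end{equation}
for some measurable $\Lambda$-periodic function $\beta$, and that for every
$\xi\in K_\nu$
\begin{equation}\label{eq:E}
\operatorname*{ess\,sup}_z\sum_\lambda\sigma_\lambda(z)e^{2\xi\cdot(z-\lambda)}<\infty,
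\qquad\sum_ka_1(k)e^{2\xi\cdot k}<\infty .
\end{equation}
Then for all $u\le p,q\le\infty$ and all $\nu$-moderate weights $m$,
\[
\|f\|_{\bM^{p,q}_m}\asymp
\big\|(\|H_\lambda f\|_2)_{\lambda\in\Lambda}\big\|_{\ell^{p,q}_m},
\qquad f\in\Minf .
\]
\end{Th}

For a GRS weight, \eqref{eq:E} says only that $\sum_\lambda\sigma_\lambda$ is
bounded. Thus case (A) with $s=1$, $\sigma_\lambda=T_\lambda\sigma$ and constant
$\beta$ contains the theorem of \cite{DG}. If $\sigma_\lambda=T_\lambda\sigma$,
the second condition in \eqref{eq:E} follows from the first by integration over
$Q$. If the $\sigma_\lambda$ are uniformly bounded and supported in balls of a
fixed radius about $\lambda$, then \eqref{eq:E} and the conditions on $a_1,a_2$
hold for every $\nu$. Hence case (C) with $s=2$ gives the first half of
Theorem~\ref{Th:intro}.

\begin{rem}
Cases (A) and (B) include symbols indexed by an arbitrary relatively separated
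set, as in \cite{Ro}. Such a set can be mapped injectively into a fine lattice
by moving each point a bounded distance, and one puts $\sigma_\lambda=0$ at the
unused lattice points.
\end{rem}

By Theorem~\ref{Th:crit} and Lemma~\ref{Le:upper}, what remains to be proved is
a lower bound for the Hilbert norms $\|\cdot\|_\xi$.

\subsection{Lower Bounds in Weighted Hilbert Spaces}

\begin{Pro}\label{Pro:L2}
Let $0\ne\vf\in\bM^2_\nu$, assume \eqref{eq:P} and \eqref{eq:E}, and let
$\xi\in K_\nu$. Then
$\|f\|_\xi^2\le C\sum_\lambda e_\xi(\lambda)^2\|H_\lambda f\|_2^2$ for all
$f\in\cH_0$.
\end{Pro}

We first show that a spectrogram cannot concentrate on a uniformly thin set.

\begin{Lem}\label{Le:UI}
Let $\vf\in\bM^2_\nu$, $\xi\in K_\nu$ and $B,\eta>0$. There is a $\delta>0$ such
that
\[
\int b\,|\cV_\vf f|^2e_\xi^2\le\eta\|f\|_\xi^2,\qquad f\in\cH_0,
\]
whenever $0\le b\le B$ and $\sup_\mu\|b\|_{\bL^1(\mu+Q)}\le\delta$.
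\end{Lem}

\begin{proof}
For $\psi\in\cH_0$, the function $|\cV_\psi f|$ is dominated by a fixed finite
combination of translates of $|\cV_gf|$. By \eqref{eq:sharp} and
\eqref{eq:wmoyal}, the integral is therefore at most
$(C_\psi\delta+2Bc_\xi^2\|\vf-\psi\|^2_{\bM^2_\nu})\|f\|_\xi^2$. Choose first
$\psi$ and then $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro:L2}]
Let $B$ bound the first expression in \eqref{eq:E} for $\xi$ and for $-\xi$. Put
$b(z)=\sum_\lambda\sigma_\lambda(z)e^{-2\xi\cdot(z-\lambda)}\le B$ and
\[
I=\sum_\lambda e_\xi(\lambda)^2\langle H_\lambda f,f\rangle
=\int b\,|\cV_\vf f|^2e_\xi^2<\infty .
\]
The Cauchy--Schwarz inequality gives
$\beta^2\le(\sum_\lambda\sigma_\lambda)^2\le Bb$. The measure of
$Q\cap\{\beta<t\}$ tends to $0$ with $t$. By Lemma~\ref{Le:UI} and
\eqref{eq:wmoyal} there is thus a $t>0$, independent of $f$, such that
$\{\beta<t\}$ carries at most half of $\int|\cV_\vf f|^2e_\xi^2$. Hence
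\begin{equation}\label{eq:I}
I\ge c\|f\|_\xi^2\qquad\text{with }c>0 .
\end{equation}

Next we replace the second $f$ in $\langle H_\lambda f,f\rangle$ by a function
concentrated near $\lambda$. Let $\gamma_\ve(y)=\ve^{-2d}e^{-\pi|y|^2/\ve^2}$
and
\[
S=\int\gamma_\ve(y)\pi(y)\,dy,\qquad S_\lambda=\pi(\lambda)S\pi(\lambda)^* .
\]
Then
\[
\Theta_S(z)^2=\iint\gamma_\ve(y)\gamma_\ve(y')\,e^{2\pi i[y-y',z]}
e^{\pi i[y,y']}e^{-\pi|y-y'|^2/2}\,dy\,dy' .
\]
Integrating first in $y+y'$ and then in $y-y'$, we see that $\Theta_S$ is a
Gaussian. By Lemma~\ref{Le:env} and \eqref{eq:young},
\begin{equation}\label{eq:S}
\sum_\lambda e_\xi(\lambda)^2\|S_\lambda f\|_2^2\le C_\ve^2\|f\|_\xi^2 .
\end{equation}
The commutation relations give
\[
\cV_\vf(S_\lambda f)(z)=\int\gamma_\ve(y)\,e^{2\pi i[\lambda-z,y]}\,
\cV_{\pi(-y)\vf}f(z)\,dy ,
\]
and therefore
\[
|\cV_\vf(f-S_\lambda f)(z)|\le\int\gamma_\ve(y)|\cV_{\vf-\pi(-y)\vf}f(z)|\,dy
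+\big(1-e^{-\pi\ve^2|z-\lambda|^2}\big)|\cV_\vf f(z)| .
\]
Put $E^2=\sum_\lambda e_\xi(\lambda)^2\int\sigma_\lambda|\cV_\vf(f-S_\lambda f)|^2$.
Minkowski's inequality and \eqref{eq:wmoyal} yield
\[
E\le c_\xi B^{1/2}\|f\|_\xi\int\gamma_\ve(y)\|\vf-\pi(-y)\vf\|_{\bM^2_\nu}dy
+\Big(\int b_\ve|\cV_\vf f|^2e_\xi^2\Big)^{1/2},
\]
where
$b_\ve(z)=\sum_\lambda\sigma_\lambda(z)e^{-2\xi\cdot(z-\lambda)}
(1-e^{-\pi\ve^2|z-\lambda|^2})^2\le B$. As $\ve\to0$, the first integral tends
to $0$, because $\pi$ is strongly continuous on $\bM^2_\nu$ and $\nu$ grows at
most exponentially. Moreover, by \eqref{eq:E},
\[
\sup_\mu\|b_\ve\|_{\bL^1(\mu+Q)}\le
C\sum_ka_1(k)e^{-2\xi\cdot k}\min\{1,\ve^2(1+|k|)^2\}\longrightarrow0 .
\]
By Lemma~\ref{Le:UI} we may fix $\ve$, independently of $f$, so that
$E^2\le\frac c2\|f\|_\xi^2$.

Let $X^2=\sum_\lambda e_\xi(\lambda)^2\|H_\lambda f\|_2^2$. Summing the
identities
\[
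\langle H_\lambda f,f\rangle=\langle H_\lambda f,S_\lambda f\rangle
+\int\sigma_\lambda\,\cV_\vf f\,\overline{\cV_\vf(f-S_\lambda f)}
\]
with the weights $e_\xi(\lambda)^2$ and using \eqref{eq:S}, we get
$I\le C_\ve X\|f\|_\xi+I^{1/2}E$. Thus $I\le2C_\ve X\|f\|_\xi+E^2$, and
\eqref{eq:I} gives $\|f\|_\xi\le4C_\ve X/c$.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:Main}}
By Lemma~\ref{Le:upper} the seminorms $N_\lambda(f)=\|H_\lambda f\|_2$ are
$u$-localized, and $u\le2$. Since $\bM^s_\nu\subseteq\bM^2_\nu$,
Proposition~\ref{Pro:L2} gives condition (ii) of Theorem~\ref{Th:crit}. Condition
(i) of that theorem is the assertion. \hfill\qed

\subsection{Gabor Frames of Eigenfunctions}
In \cite{DG} the norm equivalence is derived from a multi-window Gabor frame of
eigenfunctions. Here such a frame is a consequence, and its windows are better
localized than $\vf$.

\begin{Cor}\label{Cor:eig}
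In Theorem~\ref{Th:Main} let $\sigma_\lambda=T_\lambda\sigma$ and $u\le1$. Let
$\vf_1,\vf_2,\dots$ be the orthonormal eigenfunctions of $H_\sigma$ for the
eigenvalues $c_1\ge c_2\ge\dots>0$. Then all $\vf_j$ are in $\bM^u_\nu$, and
there is an $n$ such that
\[
\|f\|_{\bM^{p,q}_m}\asymp\sum_{j=1}^n
\big\|(\langle f,\pi(\lambda)\vf_j\rangle)_\lambda\big\|_{\ell^{p,q}_m},
\qquad f\in\Minf,
\]
for all $p,q\ge u$ and all $\nu$-moderate $m$.
\end{Cor}

\begin{proof}
Write $H=H_\sigma$. We have $\Theta_H\in\bL^u_\nu$ by Corollary~\ref{Cor:op},
and $|\cV_g\vf_j|\le\Theta_H/c_j$. Let $P_n$ be the orthogonal projection onto
the span of $\vf_1,\dots,\vf_n$. By dominated convergence,
$\eta_n=\|\Theta_{H-P_nH}\|_{\bL^u_\nu}\to0$. If $P_nH\pi(\lambda)^*f=0$ for all
$\lambda$, then Theorem~\ref{Th:Main} and Lemma~\ref{Le:env} give
$\|f\|_{\Minf}\le C\eta_n\|f\|_{\Minf}$. For large $n$ this forces $f=0$. Now
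apply Corollary~\ref{Cor:op} to $A=P_nH$.
\end{proof}

\subsection{Optimality of the Window Classes}
Parts (a) and (b) of the next theorem show that the hypothesis
$\vf\in\bM^s_\nu$ cannot be weakened in any of the three cases. Part (b) with
$s=2$ is the second half of Theorem~\ref{Th:intro}. Part (c) shows that $a_2$
cannot be replaced by $a_1$ in case (C).

\begin{Th}\label{Th:win}
Let $0\ne\vf\in\bL^2$, $0<s\le2$ and $1/u=1/s+1/2$.
\begin{itemize}
\item[(a)] If $(\|H_{\sigma_\lambda}g\|_2)_\lambda\in\ell^s_\nu$ for every
family with $\chi_{\lambda+Q}\le\sigma_\lambda\le2\chi_{\lambda+Q}$, then
$\vf\in\bM^s_\nu$.
\item[(b)] If $(\|H_{T_\lambda\sigma}g\|_2)_\lambda\in\ell^u_\nu$ whenever
$\chi_Q\le\sigma\le2\chi_Q$, then $\vf\in\bM^s_\nu$.
\item[(c)] If $\sum_\lambda\|H_{T_\lambda\sigma}g\|_2<\infty$ for every
$\sigma\ge0$ with $\sum_\lambda T_\lambda\sigma=1$, then $\vf\in\bM^1$.
\end{itemize}
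\end{Th}

\begin{proof}
For $h\in\bL^2$ put
$\Phi_\lambda=\nu(\lambda)\chi_Q\,\cV_\vf(\pi(\lambda)^*g)\,\overline{\cV_\vf h}$.
Then
\[
\Big|\int\tau\,\Phi_\lambda\Big|\le\nu(\lambda)\|h\|_2\|H_{T_\lambda\tau}g\|_2,
\qquad\tau\in\bL^\infty(Q).
\]
For (a) and (b) it suffices to prove that $(\|\Phi_\lambda\|_1)_\lambda\in\ell^s$
for every $h$. Indeed, there are finitely many $h_j=\pi(z_j)\vf$ such that
$\sum_j|\cV_\vf h_j|$ is bounded below on $Q$. It then follows that
$(\int_{\lambda+Q}|\cV_\vf g|)_\lambda\in\ell^s_\nu$. As
$|\cV_\vf g(z)|=|\cV_g\vf(-z)|$, \eqref{eq:sub} gives $\vf^\sharp\in\ell^s_\nu$.

(a) By linearity the hypothesis extends to $\sigma_\lambda=T_\lambda\tau_\lambda$
for any bounded sequence $(\tau_\lambda)$ in $\bL^\infty(Q)$. Choose
$|\tau_\lambda|\le1$ with $\tau_\lambda\Phi_\lambda=|\Phi_\lambda|$.

(b) By linearity and the closed graph theorem,
$U\tau=(\int\tau\Phi_\lambda)_\lambda$ is bounded from $\bL^\infty(Q)$ to
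$\ell^u$, with bound $M$, say. Restrict $\lambda$ to a finite set on which
$\Phi_\lambda\ne0$. Grothendieck's factorization theorem (see \cite{Pi}) implies
the following. If $W:\bL^\infty(Q)\to\ell^1$ has finitely many coordinates, none
of them zero, then there is a positive vector $E$ with $\|E\|_2\le K_G\|W\|$ and
$\|W\tau/E\|_2\le\|\tau\|_\infty$ for all $\tau$. Here $K_G$ is an absolute
constant.

We now extrapolate as in \cite{Ma}. Call a positive vector $D$ admissible if
$\|U\tau/D\|_2\le\|\tau\|_\infty$ for all $\tau$, and let $\gamma<\infty$ be the
infimum of $\|D\|_s$ over admissible $D$. Put $\theta=1-s/2$. Then
$1=(1-\theta)/u+\theta/2$, so that for admissible $D$
\[
\|U\tau/D^\theta\|_1\le\|U\tau\|_u^{1-\theta}\|U\tau/D\|_2^\theta
\le M^{1-\theta}\|\tau\|_\infty .
\]
Hence $ED^\theta$ is admissible for some $E$ with $\|E\|_2\le K_GM^{1-\theta}$.
Since $1/s=1/2+\theta/s$, we have $\|ED^\theta\|_s\le\|E\|_2\|D\|_s^\theta$.
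Thus $\gamma\le K_GM^{1-\theta}\gamma^\theta$, that is,
$\gamma\le K_G^{2/s}M$. Every admissible $D$ satisfies
$\|\Phi_\lambda\|_1\le D_\lambda$, and the bound on $\gamma$ does not depend on
the finite set. This proves (b).

(c) The symbols in question form a closed, bounded, convex subset $\mathcal P$
of $\bL^1$, on which $\cJ(\sigma)=\sum_\lambda\|H_{T_\lambda\sigma}g\|_2$ is
finite and lower semicontinuous. By Baire's theorem, $\cJ$ is bounded near some
$\sigma_0\in\mathcal P$. Since
$t\cJ(\sigma)\le\cJ((1-t)\sigma_0+t\sigma)+\cJ(\sigma_0)$, it is bounded on all
of $\mathcal P$, say by $M$.

Partition $Q$ into sets $E_1,\dots,E_n$ and take
$\sigma=\sum_jT_{\mu_j}\chi_{E_j}\in\mathcal P$. Let the mutual distances of the
points $\mu_j\in\Lambda$ tend to infinity. As $\cV_\vf g$ vanishes at infinity,
the terms of $\cJ(\sigma)$ with $\lambda=k-\mu_j$, $|k|\le R$, give in the limit
\[
\sum_{|k|\le R}\sum_{j=1}^n
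\Big\|\int_{k+E_j}\cV_\vf g(z)\,\pi(z)\vf\,dz\Big\|_2\le M .
\]
The integrand is continuous. Refining the partition and then letting
$R\to\infty$, we obtain $\|\vf\|_2\|\cV_\vf g\|_1\le M$.
\end{proof}

\subsection{Optimality of the Moment Condition}
One might hope that the GRS condition can simply be deleted from the theorem of
\cite{DG}. This fails for every weight that violates it.

\begin{Th}\label{Th:GRS}
Let $\nu$ violate the GRS condition, let $1\le\theta<2$, and let $\vf=g$. There
are a lattice $\Lambda$, a symbol $\sigma>0$ with
\[
\sum_\lambda T_\lambda\sigma\asymp1,\qquad
\sigma(z)\nu(z)^\theta\le Ce^{-c|z|}\quad(c>0),
\]
and a non-zero $f\in\Minf$ such that $H_{T_\lambda\sigma}f=0$ for all
$\lambda\in\Lambda$.
\end{Th}

This symbol satisfies \eqref{eq:DGhyp}. It also satisfies all hypotheses of
Theorem~\ref{Th:Main} with $\theta\xi$ in place of $2\xi$ in \eqref{eq:E}. Yet
\eqref{eq:DG} fails for every $p$ and every $m$.

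\begin{proof}
\emph{Step 1: the null vector.} Choose a unit vector $e$ with
$\alpha=\rho(e)>0$ and a $\xi\in K_\nu$ with $\xi\cdot e=\alpha$. Use unitary
coordinates $z=(z_1,\dots,z_d)=(z_1,z')$ on $\bC^d$ in which $e=(1,0,\dots,0)$,
and write $z_1=x+iy$. Let $Z=\bZ+i\bZ$, $\Lambda=Z^d$ and
$\delta(z_1)=\operatorname{dist}(z_1,Z)$.

The Weierstrass sigma function $\mathfrak s$ of $Z$ is entire, with simple zeros
exactly on $Z$. The function $|\mathfrak s(z_1)|e^{-\pi|z_1|^2/2}$ is
$Z$-periodic \cite{Zhu} and hence comparable to $\delta$. Put
$F_j(z_j)=e^{\bar\xi_jz_j}\mathfrak s(z_j)$ and $F=\prod_jF_j$. Then
$|F(z)|e^{-\pi|z|^2/2}\le Ce_\xi(z)\le C\nu(z)$. By the reproducing formula of
Fock space, $F=Bf$ for some non-zero $f\in\Minf$.

We have $|\cV_gf(z+\lambda)|=e_\xi(\lambda)|\cV_gf(z)|$. So the entire functions
$B\pi(\lambda)^*f$ and $Bf$ have proportional moduli, and $\pi(\lambda)^*f$ is a
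multiple of $f$. It is therefore enough to achieve $H_\sigma f=0$.

\emph{Step 2: a subharmonic function with critical points on $Z$.} Fix $\ve>0$
with $\ve+\theta(\alpha+\ve)<2\alpha$, and a large number $M$. Let $h$ be a
smooth, even, convex function on $\bR$ that vanishes near $0$, with
$h''\le\ve^2/4$ and $h'(t)=M$ for large $t$. On $\bC$ define
\[
\Phi(z_1)=\ve x-h(y)-h(\min(x,0)),\qquad\psi_0=e^\Phi .
\]
The first and second derivatives of $\Phi$ are bounded,
$\partial_x\Phi\ge\ve$, and $\Delta\Phi\ge-\ve^2/2$. Hence
$\Delta\psi_0=(\Delta\Phi+|\nabla\Phi|^2)\psi_0\asymp\psi_0$, and the values of
$\psi_0$ on any disc of radius $1$ are uniformly comparable.

Let $l$ be real and smooth on $\bC\setminus\{0\}$, equal to $\log|z_1|$ for
$|z_1|\le1/4$ and to $0$ for $|z_1|\ge1/2$. For small $\tau\in(0,1)$ the
function
\[
\psi_1=\psi_0+\tau\sum_{\zeta\in Z}\psi_0(\zeta)\,l(\cdot-\zeta)
\]
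still satisfies $\Delta\psi_1\asymp\psi_0$ outside $Z$. We remove its poles by a
regularized maximum. Let $\chi$ be smooth and convex with $\chi(t)=\max(t,0)$
for $|t|\ge1$. On each disc $|z_1-\zeta|<1/4$, $\zeta\in Z$, put
\[
v_1=\psi_1/\psi_0(\zeta),\qquad v_2=|z_1-\zeta|^4-5,\qquad
\psi=\psi_0(\zeta)\big(v_2+\chi(v_1-v_2)\big),
\]
and put $\psi=\psi_1$ elsewhere.

For $1/8\le|z_1-\zeta|<1/4$ we have $v_1\ge-3\ge v_2+1$, so $\psi=\psi_1$ there.
There is an $r_0>0$, independent of $\zeta$, such that $v_1\le v_2-1$, and thus
$\psi=\psi_0(\zeta)v_2$, for $|z_1-\zeta|\le r_0$. For
$r_0\le|z_1-\zeta|<1/4$ the first and second derivatives of $v_1,v_2$ are
bounded uniformly in $\zeta$. There $\chi''\ge0$ and $0\le\chi'\le1$ give
$\Delta\psi\ge\psi_0(\zeta)\min(\Delta v_1,\Delta v_2)$. Altogether, $\psi$ is
smooth on $\bC$ and
\begin{equation}\label{eq:psi}
\Delta\psi\asymp\delta^2\psi_0,\qquad|\nabla\psi|\le C\delta^3\psi_0 .
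\end{equation}

\emph{Step 3: the symbol.} Define, almost everywhere,
\[
\sigma(z)=\frac{\Delta\psi(z_1)}{|F_1(z_1)|^2e^{-\pi|z_1|^2}}\,e^{-|z'|^2}
\asymp\exp\big(\Phi(z_1)-2\alpha x-2y\operatorname{Im}\xi_1-|z'|^2\big).
\]
Since $\rho(e)=\alpha$, we have
$\nu(z)\le C\exp((\alpha+\ve)|x|+C|y|+C|z'|)$. Moreover,
$\Phi=\ve x-M|y|-M\max(-x,0)+O(1)$. By the choice of $\ve$ we get
$\sigma\nu^\theta\le Ce^{-c|z|}$ if $M$ is large enough. As $\sigma$ is locally
bounded below, $\sum_\lambda T_\lambda\sigma\asymp1$.

The Bargmann transform of $\pi(w)g$ is a multiple of
$\prod_je^{\pi z_j\bar w_j}$. Hence the integral
$\langle H_\sigma f,\pi(w)g\rangle=\int\sigma\,\cV_gf\,\overline{\cV_g(\pi(w)g)}$
is a product of integrals over $\bC$. Up to a constant, the first factor is the
complex conjugate of
\[
\int_\bC G\,\Delta\psi,\qquad G(z_1)=e^{\pi z_1\bar w_1}/F_1(z_1).
\]
The function $G$ is meromorphic with simple poles on $Z$. Near $\zeta\in Z$ we
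have $\partial\psi=2\psi_0(\zeta)(z_1-\zeta)(\overline{z_1-\zeta})^2$. So
$G\,\partial\psi$ is smooth on $\bC$, and
$G\Delta\psi=4\bar\partial(G\,\partial\psi)$. By \eqref{eq:psi}, both
$G\,\partial\psi$ and $G\Delta\psi$ are $O(e^{-\pi|z_1|^2/2+C|z_1|})$. The
integral therefore vanishes by Stokes' theorem. As $w$ is arbitrary,
$H_\sigma f=0$.
\end{proof}

\begin{rem}
The optimality statements refer to classes of symbols. For an individual pair
$(\sigma,\vf)$ the hypotheses of Theorem~\ref{Th:Main} need not be necessary,
and the exact condition is that of Corollary~\ref{Cor:op}. For example, if
$\vf=g$, then every non-zero bounded $\sigma\ge0$ with compact support works on
every lattice, since $H_\sigma f=0$ implies $\int\sigma|\cV_gf|^2=0$ and hence
$Bf=0$. Our proofs use compactness and give no explicit lower constants.
\end{rem}

\appendix
\section{Proof of the Characterization with Localized Seminorms}

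We prove Theorem~\ref{Th:crit}. The implication (iv)$\Rightarrow$(i) follows
from \eqref{eq:young}, \eqref{eq:sharp} and \eqref{eq:loc}, and (ii) is a
special case of (i).

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Fix $\xi\in K_\nu$. By density, (ii) holds on all of $\bM^2_{e_\xi}$. Since
$\|\pi(\mu)h\|_\xi=e_\xi(\mu)\|h\|_\xi$, it holds with the same constant for all
translates of $N$. For fixed $h\in\bM^2_{e_\xi}$ the series
$\sum_\lambda\tilde N_\lambda(h)^2e_\xi(\lambda)^2$ converges uniformly in
$\tilde N\in\cN$, by \eqref{eq:loc} and \eqref{eq:young}. So (ii) holds for
every $\tilde N\in\cN$.

Suppose that $\tilde N(f)=0$ and that $w=f^\sharp e_\xi$ is bounded. Let $W(R)$
be the supremum of the $\ell^2$-norms of $w$ over all balls of radius $R$. It is
finite, and $W(2R)\le C_dW(R/2)$ by a covering argument. Let
$R\ge c_Q=\sup_{y\in Q}|y|$ and $z\in\rdd$. Put $\psi(y)=\max(0,1-|y-z|/R)$,
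\[
h=\cV_g^*(\psi\,\cV_gf)\in\bM^2_{e_\xi},\qquad
F_\lambda=(\psi-\psi(\lambda))\,\cV_gf ,
\]
so that $h=\psi(\lambda)f+\cV_g^*F_\lambda$ for every $\lambda$. Let $\chi$ be
the indicator function of the ball of radius $2R$ about $z$, and let
$\delta_R(k)=\min(1,(|k|+c_Q)/R)$. Then
\[
e_\xi(\lambda)F_\lambda^\sharp(\lambda+k)\le
\nu(k)\delta_R(k)\big(\chi(\lambda)+\chi(\lambda+k)\big)w(\lambda+k).
\]
For any $u$-localized family $P$ with kernel $\kappa$, Minkowski's inequality in
$\ell^{2/u}$ now gives
\[
\big\|(P_\lambda(\cV_g^*F_\lambda))_\lambda\big\|_{\ell^2_{e_\xi}}
\le C\|\kappa\delta_R\|_{\ell^u_\nu}W(2R)=o(1)\,W(2R)
\]
as $R\to\infty$, uniformly in $z$. We apply this to
$P_\lambda(f)=f^\sharp(\lambda)$ and to $P=\tilde N$. Since
$\tilde N_\lambda(h)=\tilde N_\lambda(\cV_g^*F_\lambda)$, we obtain
\begin{align*}
\|\psi w\|_{\ell^2}&\le C\|h^\sharp\|_{\ell^2_{e_\xi}}+o(1)W(2R)\\
&\le C\|\tilde N(h)\|_{\ell^2_{e_\xi}}+o(1)W(2R)=o(1)W(2R).
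\end{align*}
The supremum over $z$ gives $\frac12W(R/2)\le o(1)W(R/2)$. Hence $w=0$ and
$f=0$.
\end{proof}

The last implication needs two lemmas.

\begin{Lem}\label{Le:cpt}
Let $N^{(n)}\in\cN$, and let $(f_n)$ be bounded in $\Minf$ with
$f_n^\sharp(0)=1$ and $N^{(n)}_\lambda(f_n)\to0$ for every $\lambda$. Then a
subsequence of $(\cV_gf_n)$ converges locally uniformly to $\cV_gf$, where $f$
is a null vector of a member of $\cN$.
\end{Lem}

\begin{proof}
Pass to a subsequence with a weak$^*$ limit $f$. The map $z\mapsto\pi(z)g$ is
continuous into $\bM^1_\nu$, so $\cV_gf_n\to\cV_gf$ locally uniformly, and
$f^\sharp(0)=1$. By dominated convergence,
\[
N^{(n)}_\lambda(f)\le N^{(n)}_\lambda(f_n)
+\big(\kappa\star_u(f-f_n)^\sharp\big)(\lambda)\longrightarrow0 .
\]
Thus $f$ is a null vector of any cluster point of this subsequence of
$(N^{(n)})$.
\end{proof}

The next lemma reduces an arbitrary weight to pure exponentials.

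\begin{Lem}\label{Le:exp}
If a member of $\cN$ has a null vector in $\Minf$, then a member of $\cN$ has a
null vector in $\bM^\infty_{e_\xi}$ for some $\xi\in K_\nu$.
\end{Lem}

\begin{proof}
Let $f$ be a null vector of $\tilde N\in\cN$. Put $L=\log\nu$, and let $L_n(z)$
be the mean of $L$ over the cube $z+[-n,n]^{2d}$. We have
$|L(z+w)-L(z)|\le L(w)$. Hence $|L_n(z+w)-L_n(z)|\le L(w)$, and $L_n-L$ is
bounded for each $n$. So $f^\sharp e^{-L_n}$ is bounded on $\Lambda$. Choose
$\mu_n\in\Lambda$ where it is at least half its supremum, and set
\[
f_n=\pi(\mu_n)^*f/f^\sharp(\mu_n),\qquad l_n(k)=L_n(\mu_n+k)-L_n(\mu_n).
\]
Then $f_n$ is a null vector of $\tilde N^{\mu_n}$, $f_n^\sharp(0)=1$, and
$f_n^\sharp\le2e^{l_n}\le2\nu$.

Since $|l_n|\le L$, we may assume that $l_n$ converges pointwise on $\Lambda$.
The number $l_n(k+k')-l_n(k)-l_n(k')$ is the difference of the means of the
bounded function $L(\cdot+k')-L$ over two cubes of side $2n$ that differ by the
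translation $k$. It therefore tends to $0$. So the limit of $l_n$ is additive,
that is, of the form $k\mapsto\xi\cdot k$.

From $\xi\cdot k\le L(k)$ on $\Lambda$ we get $\xi\cdot z\le L(z)+C$ on $\rdd$.
Replacing $z$ by $nz$ shows that $\xi\in K_\nu$. Lemma~\ref{Le:cpt} now provides
a null vector $f_\infty$ with $f_\infty^\sharp\le2e_\xi$. It lies in
$\bM^\infty_{e_{-\xi}}$, and $-\xi\in K_\nu$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(iv)]
\emph{Step 1: a local inequality.} By Lemma~\ref{Le:exp}, no member of $\cN$ has
a null vector in $\Minf$. We claim that for every $\ve>0$ there is an $R$ such
that
\begin{equation}\label{eq:ehr}
f^\sharp(0)\le R\max_{|\lambda|\le R}\tilde N_\lambda(f)
+\ve\|f^\sharp/\nu\|_\infty,\qquad f\in\Minf,\ \tilde N\in\cN .
\end{equation}
Otherwise there are $f_n$ and $N^{(n)}\in\cN$ with $f_n^\sharp(0)=1$,
$\|f_n^\sharp/\nu\|_\infty\le1/\ve$ and $N^{(n)}_\lambda(f_n)\le1/n$ for
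$|\lambda|\le n$. This contradicts Lemma~\ref{Le:cpt}.

\emph{Step 2: truncation of the error.} For $D>0$ let $\chi$ be the indicator
function of $\bigcup_{|k|\le D}(k+Q)$. Split $f=f_1+f_2$ with
$f_1=\cV_g^*(\chi\cV_gf)$ and $f_2=\cV_g^*((1-\chi)\cV_gf)$. By
\eqref{eq:gauss},
$\|f_1^\sharp/\nu\|_\infty\le C_0\max_{|k|\le D}f^\sharp(k)/\nu(k)$ with $C_0$
independent of $D$. Applying \eqref{eq:ehr} to $f_1$, we get
\[
f^\sharp(0)\le R\max_{|\lambda|\le R}\tilde N_\lambda(f)
+\ve C_0\max_{|k|\le D}\frac{f^\sharp(k)}{\nu(k)}
+\Big(R\max_{|\lambda|\le R}\tilde N_\lambda(f_2)+f_2^\sharp(0)\Big).
\]
Let $v=\nu^u$. By \eqref{eq:loc} and \eqref{eq:gauss}, the $u$-th power of the
last bracket is at most $\sum_{|k|>D}\vartheta(k)f^\sharp(k)^u$, where
$\vartheta\in\ell^1_v$ depends on $R$ but not on $D$, $f$ or $\tilde N$.

Choose $\ve$ with $3(\ve C_0)^u\le\frac14$, then $R$, and then $D$ with
$3\sum_{|k|>D}\vartheta(k)v(k)\le\frac14$. For non-negative sequences $x$ put
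\[
\cM x(\lambda)=\max_{|k|\le D}\frac{x(\lambda+k)}{v(k)},\qquad
\cK x(\lambda)=3\sum_{|k|>D}\vartheta(k)x(\lambda+k),
\]
and $\Psi=\frac14\cM+\cK$. We apply the inequality above to $\tilde N=N^\mu$ and
$\pi(\mu)^*f$ for all $\mu$, and use $(a+b+c)^u\le3(a^u+b^u+c^u)$. The result is
\[
x\le y+\Psi x,\qquad\text{where }\ x=(f^\sharp)^u,\quad
y(\lambda)=3R^u\sum_{|k|\le R}N_{\lambda+k}(f)^u .
\]

\emph{Step 3: iteration.} The map $\Psi$ is monotone, subadditive and positively
homogeneous, and $\Psi v\le v/2$. Since $x\le C_fv$, we have $\Psi^nx\to0$
pointwise. Therefore $x\le\sum_{j\ge0}\Psi^jy$. A maximum of sums is at most the
sum of the maxima, so $\cM\cK\le\cK\cM$. By induction,
\[
\Psi^jy\le\sum_{i=0}^j\binom ji4^{-i}\,\cK^{j-i}\cM^iy .
\]
The submultiplicativity of $v$ gives
\[
\cM^iy(\lambda)\le v(0)\sum_{|k|\le iD}\frac{y(\lambda+k)}{v(k)},
\]
and the kernel on the right has $\ell^1_v$-norm at most $C(1+iD)^{2d}$. The
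kernel of $\cK$ has $\ell^1_v$-norm at most $\frac14$. Hence
$\Psi^jy(\lambda)\le\sum_k\eta_j(k)y(\lambda+k)$, where $\eta_j$ is independent
of $f$ and
\[
\|\eta_j\|_{\ell^1_v}\le C(1+jD)^{2d}\,2^{-j}.
\]
These norms are summable. Inserting the definition of $y$, we obtain
$f^\sharp(\lambda)^u\le\sum_k\eta(k)N_{\lambda+k}(f)^u$ with $\eta\in\ell^1_v$.
This is (iv) with $\kappa'=\eta^{1/u}$.
\end{proof}

\end{document}
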